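\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\angbra}[1]{\langle #1\rangle}
\newcommand{\nbar}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\st}{st}
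\DeclareMathOperator{\id}{id}

\begin{document}
\title[Normal completions of toric varieties without base change]{Normal completions of toric varieties over valuation rings without base change and completions of $\Gamma$-integral fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal toric variety over a rank one valuation ring has a normal equivariant completion over the same ring. Friedenberg had obtained one after a finite extension of the base. More generally, we determine the valuation rings, of any rank, over which normal equivariant completions always exist. They are those whose localizations at nonzero nonmaximal primes all have nonprincipal maximal ideal. Over every other valuation ring we give a strictly semistable counterexample, and we show that a finite totally ramified extension always removes the obstruction. For quasi-projective varieties our completions are projective. The main step is to complete a fan while keeping all of its vertices in the value group.
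\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a nontrivially valued field of arbitrary rank. Write $v$ for its valuation, $K^\circ$ for its valuation ring and $\Gamma$ for its value group. Fix dual lattices $M$ and $N$ and put $\T=\Spec K^\circ[M]$. A \emph{normal equivariant completion} of a normal $\T$-toric variety $\calX$ is an equivariant open immersion of $\calX$ into a normal $\T$-toric variety that is proper over $K^\circ$.

In rank one, Soto \cite{Soto} constructed equivariant completions which need not be normal. One cannot simply normalize them, since the result may fail to be of finite type \cite[Theorem 5.5]{Friedenberg}. Friedenberg \cite[Theorem 1.1]{Friedenberg} proved that a normal equivariant completion exists if $\Gamma\subset\R$ is discrete or divisible, and that for other $\Gamma\subset\R$ one exists after a finite separable totally ramified extension of $K$. We show that the extension is never needed.

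\begin{thm}\label{thm:RankOne}
If $v$ has rank one, then every normal $\T$-toric variety $\calX$ has a normal equivariant completion over $K^\circ$. If $\calX$ is quasi-projective, the completion can be chosen projective.
\end{thm}

This is a special case of our main result, which identifies all valuation rings with this property.

\begin{thm}\label{thm:Main}
Let $v$ have arbitrary rank and fix an integer $n\geq3$. The following are equivalent.
\begin{enumerate}
\item For every nonzero nonmaximal prime $\frakp\subset K^\circ$, the maximal ideal of $K^\circ_{\frakp}$ is not principal.
\item For every split torus $\T$ over $K^\circ$, every normal $\T$-toric variety has a normal equivariant completion.
\item Every normal, strictly semistable $\G_{m,K^\circ}^n$-toric variety has a normal equivariant completion.
\end{enumerate}
When these conditions hold, every quasi-projective normal $\T$-toric variety has a projective normal equivariant completion.
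\end{thm}

Condition (1) says that $\Gamma/\Delta$ has no least positive element when $\Delta$ is a nonzero convex subgroup. It is vacuous in rank one. For lexicographic orders, it holds for $\Q\times\Z$ and fails for $\Z\times\Q$. When (1) fails we do not address whether a base change is needed for tori of rank one or two. A finite base change, however, suffices for all tori and all valuation rings.

\begin{thm}\label{thm:BaseChange}
Let $v$ have arbitrary rank and let $\calX$ be a normal $\T$-toric variety. For some finite separable totally ramified extension $L/K$, the normalization of $\calX_{L^\circ}$ is of finite type and has a normal equivariant completion with reduced fibers, which is projective if $\calX$ is quasi-projective. If $\calX$ has reduced fibers, then $\calX_{L^\circ}$ is already normal, and $[L:K]$ can be taken to be a power of any prescribed prime.
\end{thm}

The proofs are combinatorial. For dense $\Gamma\subset\R$, Gubler and Soto \cite{GublerSoto} showed that normal $\T$-toric varieties correspond to $\Gamma$-admissible fans whose vertices at height one lie in $N_\Gamma:=N\otimes\Gamma$. The discrete case, where there is no condition on the vertices, goes back to \cite{KKMS}. Friedenberg's completions of $\Gamma$-admissible fans have vertices in $N_{\Q\Gamma}$, where $\Q\Gamma$ is the divisible hull, and his base change absorbs their denominators. For dense $\Gamma$, Theorem \ref{thm:RankOne} thus says that a $\Gamma$-admissible fan with vertices in $N_\Gamma$ has a completion with vertices in $N_\Gamma$. The existence of such a completion appears as a hypothesis in \cite[Theorem 1.1]{ColesFriedenberg}.

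In Section \ref{sec:preliminaries} we define \emph{$\Gamma$-fans} over any totally ordered abelian group, and we call them \emph{$\Gamma$-integral} when they satisfy the corresponding condition on vertices. Say that $\Gamma$ is \emph{hereditarily dense} if no quotient of $\Gamma$ by a convex subgroup, including $\Gamma$ itself, has a least positive element.

\begin{thm}\label{thm:Fans}
Let $\Gamma$ be a nonzero totally ordered abelian group.
\begin{enumerate}
\item If $\Gamma$ is hereditarily dense, every $\Gamma$-integral $\Gamma$-fan $\Sigma$ has a $\Gamma$-integral completion. It can be chosen regular if $\Sigma$ is regular.
\item If $\Gamma$ is not hereditarily dense and $N$ has rank at least three, some $\Gamma$-integral $\Gamma$-fan has no $\Gamma$-integral completion.
\end{enumerate}
\end{thm}

The proof of (1) starts from Friedenberg's idea of combinatorial noetherian reduction \cite[Theorem 1.3]{Friedenberg}. One writes the fan as the fiber of a rational fan in $N_\R\times\R^k$ over a point $\gamma\in\Gamma^k$, and completes the rational fan. Such completions exist by Sumihiro's theorem \cite{Sumihiro}, as Oda observed \cite{Oda}; combinatorial proofs are in \cite{EwaldIshida,Rohrer}. The new vertices are then rational linear functions of $\gamma$, with uncontrolled denominators.

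To remove the denominators we triple the number of parameters before completing, which leaves us free to split each $\gamma_i$ into three summands afterwards. By moving the new rays we arrange that, when the second and third summands are small, their coefficients have only powers of $2$ and powers of $3$, respectively, as denominators. Since $2$ and $3$ are coprime and $\Gamma$ is dense, $\gamma_i$ can be split so that each summand is divisible by the denominators that it meets.

The paper is organized as follows. Example \ref{example:Prism} below contains the obstruction behind our negative results. Section \ref{sec:preliminaries} introduces $\Gamma$-fans. The two parts of Theorem \ref{thm:Fans} are proved in Sections \ref{sec:existence} and \ref{sec:discrete}. In Section \ref{sec:toric} we relate $\Gamma$-fans to toric varieties and deduce Theorems \ref{thm:RankOne}, \ref{thm:Main} and \ref{thm:BaseChange}.

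\begin{example}\label{example:Prism}
We use the triangular prism with cyclically chosen diagonals, the classical configuration underlying Sch\"onhardt's polyhedron \cite{Schonhardt,Rambau}. Let $F$ be an ordered field and let $G\subset F$ be an additive subgroup whose least positive element is $1$. In $F^3$ put $a_0=0$, $a_1=e_1$, $a_2=e_2$ and $b_i=a_i+e_3$, with indices modulo $3$. Let $\Xi$ be the convex hull of these six points. Its boundary is triangulated by the eight triangles
\[
a_0a_1a_2,\qquad b_0b_1b_2,\qquad a_ia_{i+1}b_{i+1},\qquad a_ib_ib_{i+1}.
\]
For $n\geq3$, let $\Pi_n$ be the set of products $T\times O$, where $T$ is one of these triangles and $O$ is a closed orthant of $F^{n-3}$.

We claim that $\Pi_n$ is not contained in any finite set of pointed polyhedra which cover $\Q^n$, have vertices in $G^n$, and pairwise meet in a common face or not at all.

Suppose it were. Some member $P$ of the set contains $(\frac13,\frac13,\frac1m,0,\dots,0)$ for infinitely many integers $m\geq2$. These points are interior to $\Xi\times F^{n-3}$. If $P$ also had a point outside $\Xi\times F^{n-3}$, the segment joining it to one of them would meet some $T\times O$ in its relative interior. The whole segment would then lie in the face $P\cap(T\times O)$ of $P$, which is absurd. Thus $P\subset\Xi\times F^{n-3}$.

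The only points of $G^3$ in $\Xi$ are its vertices. So each vertex of $P$ lies in some $T\times O$, and is therefore a vertex of $T\times O$. It follows that $P=P_0\times\kappa$, where $\kappa$ is a cone and $P_0$ is the convex hull of some vertices of $\Xi$. The rational polytope $P_0$ contains infinitely many of the points $(\frac13,\frac13,\frac1m)$. Hence it contains some $b_i$, and it contains $(\frac13,\frac13,0)$, which forces $a_0,a_1,a_2\in P_0$. The segments $a_{i+1}b_i$ and $a_ib_{i+1}$ have the same midpoint. So for $T=a_ia_{i+1}b_{i+1}$, the face $P\cap(T\times O)$ of $P$ contains $(b_i,0)$. This is a contradiction, as $b_i\notin T$.
\end{example}

\section{Preliminaries}\label{sec:preliminaries}

In this section $\Gamma$ is any totally ordered abelian group. An \emph{ordered field over $\Gamma$} is an ordered field $F$ containing $\Gamma$ as an ordered additive subgroup. Such fields exist by Hahn's embedding theorem. The elementary theory of polyhedra is valid over any ordered field; see \cite[Section 2]{Friedenberg}. We quote two results.

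\begin{lemma}[{\cite[Proposition 2.3]{Friedenberg}}]\label{lemma:Farkas}
Let $u_0,\dots,u_m\in M_\Q$ and $a_0,\dots,a_m\in F$. Suppose the inequalities $\angbra{u_i,x}+a_i\geq0$ for $i\geq1$ define a nonempty polyhedron in $N_F$, on which $\angbra{u_0,x}+a_0\geq0$. Then $u_0=\sum_{i\geq1}c_iu_i$ and $a_0\geq\sum_{i\geq1}c_ia_i$ for some $c_i\in\Q_{\geq0}$.
\end{lemma}

\begin{lemma}[{Zariski, Elliott; see \cite[Lemma 4.2]{KnafKuhlmann}}]\label{lemma:Perron}
Let $G$ be a finitely generated totally ordered abelian group and let $E\subset G_{\geq0}$ be finite. Then $G$ has a basis of positive elements in which every element of $E$ has nonnegative coordinates.
\end{lemma}

In higher rank it is convenient to record a cone by its inequalities. For a finite set $S\subset M_\Q\times\Q\Gamma$, put
\[
\cone(S):=\sum_{y\in S}\Q_{\geq0}\,y+\bigl(\{0\}\times(\Q\Gamma)_{\geq0}\bigr).
\]

\begin{defi}
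A \emph{$\Gamma$-cone} is a set $C=\cone(S)$ whose projection to $M_\Q$ spans $M_\Q$. For an ordered field $F$ over $\Gamma$, its polyhedron is
\[
P_F(C):=\{x\in N_F\mid\angbra{u,x}+\gamma\geq0\text{ for all }(u,\gamma)\in C\}.
\]
A \emph{$\Gamma$-fan} is a nonempty finite set $\Sigma$ of $\Gamma$-cones such that for all $C,C'\in\Sigma$ there is an element $y$ with
\begin{equation}\label{eqn:Separation}
y\in C\cap(-C')\quad\text{and}\quad C+C'=C+\Q y=C'+\Q y.
\end{equation}
It is \emph{complete} if the polyhedra $P_F(C)$ cover $N_F$ for every $F$. A \emph{completion} of $\Sigma$ is a complete $\Gamma$-fan containing $\Sigma$. We call $\Sigma$ \emph{regular} if there is a finite set $Y\subset M\times\Gamma$ such that each $C\in\Sigma$ has the form
\begin{equation}\label{eqn:Regular}
C=\cone(Y-y)+\Q z\quad\text{with }y\in Y\text{ and }z\in\cone(Y-y).
\end{equation}
\end{defi}

Condition \eqref{eqn:Separation} is the dual way of saying that two cones meet in a common face. We do not require a $\Gamma$-fan to be closed under taking faces. The word regular is used as in ``regular subdivision''.

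\begin{lemma}\label{lemma:Structure}
Let $C$ be a $\Gamma$-cone with projection $\tau\subset M_\Q$.
\begin{enumerate}
\item There is $\delta\in\Gamma_{\geq0}$ such that $(0,\gamma)\in C$ if and only if $\gamma+n\delta\geq0$ for some integer $n\geq0$. Moreover $P_F(C)\neq\emptyset$ if and only if $\delta=0$.
\item Suppose $\delta=0$. The vertices $w_1,\dots,w_m$ of $P_F(C)$ lie in $N_{\Q\Gamma}$ and do not depend on $F$. Their inner normal cones $\tau_j\subset M_\Q$ are finitely generated, are full-dimensional, and have union $\tau$. For $u\in\tau_j$,
\begin{equation}\label{eqn:Vertices}
(u,\gamma)\in C\iff\gamma+\angbra{u,w_j}\geq0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=\cone(\{(u_i,\gamma_i)\}_i)$. The cone of nonnegative relations $\sum c_iu_i=0$ has a finite set of integral generators, which generate it over $\Q$ and over $F$. We may assume $\gamma_i\in\Gamma$. Let $\delta$ be the maximum of $0$ and the elements $-\sum c_i\gamma_i$ for these generators. The first assertion of (1) follows, and the second is the usual Farkas lemma.

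In (2) the polyhedron is nonempty and pointed. Its vertices are the feasible solutions of those subsystems $\angbra{u_i,x}+\gamma_i=0$ whose $u_i$ form a basis of $M_\Q$. The cone $\tau_j$ is generated by the $u_i$ whose inequalities are tight at $w_j$. Each $u\in\tau$ is bounded below on the polyhedron, so it is minimized at a vertex. Finally, \eqref{eqn:Vertices} follows from Lemma \ref{lemma:Farkas}.
\end{proof}

Let $\Delta_C\subset\Gamma$ be the convex subgroup generated by $\delta$. Then $C$ is the preimage of its image in $M_\Q\times\Q(\Gamma/\Delta_C)$, and this image is a $(\Gamma/\Delta_C)$-cone to which part (2) applies.

\begin{defi}
The \emph{vertices} of $C$ are the resulting points of $N\otimes\Q(\Gamma/\Delta_C)$. We call $C$ \emph{$\Gamma$-integral} if they lie in $N\otimes(\Gamma/\Delta_C)$. A $\Gamma$-fan is $\Gamma$-integral if all of its cones are.
\end{defi}

If $\Gamma\subset\Gamma'\subset\Q\Gamma$, then $\Gamma$-fans are the same as $\Gamma'$-fans, with the same notions of completeness and regularity. So we may also ask whether a $\Gamma$-fan is $\Gamma'$-integral.

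We now produce $\Gamma$-fans from ordinary fans. Put $D_k:=N_\R\times\R_{\geq0}^k$, with coordinates $t_1,\dots,t_k$ on the second factor. For $q\leq k$ we regard $D_q$ as the face $t_{q+1}=\dots=t_k=0$ of $D_k$. A rational fan $\Phi$ supported in $D_k$ will be called
\begin{itemize}
\item \emph{complete} if its support is $D_k$;
\item \emph{integral} if each of its rays is generated by some $(x,0)$ or $(x,e_i)$ with $x\in N$;
\item \emph{regular} if there is a finite set $Y\subset M\times\Z^k$ such that each cone of $\Phi$ is a face of $D_k\cap(Y-y)^\vee$ for some $y\in Y$.
\end{itemize}
Integrality is essentially the weak semistability condition of \cite{AbramovichKaru} for the projection to $\R^k_{\geq0}$.

Let $\theta\in\Gamma_{>0}^k$ and let $\sigma\subset D_k$ be a strongly convex rational cone. Choose generators $(u_i,f_i)\in M\times\Z^k$ of its dual cone, and set
\[
C(\sigma,\theta):=\cone\bigl(\{(u_i,f_i\cdot\theta)\}_i\bigr).
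\]
This $\Gamma$-cone does not depend on the generators. If $\sigma_F\subset N_F\times F^k$ is defined by the same inequalities as $\sigma$, then
\begin{equation}\label{eqn:Fiber}
P_F(C(\sigma,\theta))=\{x\in N_F\mid(x,\theta)\in\sigma_F\}.
\end{equation}

\begin{lemma}\label{lemma:Specialize}
If $\Phi$ is a rational fan in $D_k$, then $\Phi(\theta):=\{C(\sigma,\theta)\mid\sigma\in\Phi\}$ is a $\Gamma$-fan. It is complete if $\Phi$ is complete, and regular if $\Phi$ is regular.
\end{lemma}
\begin{proof}
For $\sigma,\sigma'\in\Phi$, the separation lemma \cite[Lemma 1.2.13]{CLS} gives a rational $y\in\sigma^\vee\cap(-\sigma')^\vee$ with $\sigma\cap y^\perp=\sigma\cap\sigma'=\sigma'\cap y^\perp$. Dualizing and applying $(u,f)\mapsto(u,f\cdot\theta)$ gives \eqref{eqn:Separation}. Regularity passes to $\Phi(\theta)$ in the same way. A system of strict and weak rational linear inequalities that is solvable over $F$ is solvable over $\Q$, by Fourier--Motzkin elimination. So if $\Phi$ is complete, the cones $\sigma_F$ cover $N_F\times F_{\geq0}^k$, and we conclude by \eqref{eqn:Fiber}.
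\end{proof}

\section{Existence of $\Gamma$-integral completions}\label{sec:existence}

In this section we prove part (1) of Theorem \ref{thm:Fans}. We state three auxiliary results, deduce the theorem from them, and then prove them. Throughout, $\Gamma\neq0$.

Given $\gamma\in\Gamma^k_{>0}$, partition the indices into classes $I_1,\dots,I_r$ according to the convex subgroup generated by $\gamma_i$. Number the classes so that these subgroups are $\Gamma_1\supsetneq\dots\supsetneq\Gamma_r$. By H\"older's theorem there is an order-preserving homomorphism $\st_a\colon\Gamma_a\to\R$, unique up to scale, whose kernel is the largest proper convex subgroup of $\Gamma_a$. We extend it to $\Q\Gamma_a$. Call $\gamma$ \emph{adapted} if, for each $a$, the numbers $\st_a(\gamma_i)$ with $i\in I_a$ are linearly independent over $\Q$.

The first result is a version of \cite[Theorem 1.3]{Friedenberg} that holds in any rank and keeps track of integrality.

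\begin{prop}\label{prop:Reduction}
Let $\Sigma$ be a $\Gamma$-integral $\Gamma$-fan. For some $k\geq1$ there are an adapted $\gamma\in\Gamma_{>0}^k$ and an integral rational fan $\Phi$ in $D_k$ with $\Sigma\subset\Phi(\gamma)$. If $\Sigma$ is regular, $\Phi$ can be chosen regular.
\end{prop}

The second controls the primes that occur in the denominators of a completion.

\begin{prop}\label{prop:Denominators}
Let $\Phi$ be an integral rational fan in $D_k$ and let $\ell_1,\dots,\ell_k$ be primes. There is a complete rational fan $\Phi'\supset\Phi$ in $D_k$, regular if $\Phi$ is, with the following property. Suppose $\sigma\in\Phi'$ spans the graph of a linear map $w\colon\R^k\to N_\R$, and $i$ is an index with
\[
\dim(\sigma\cap D_{i-1})=i-1\quad\text{and}\quad\dim(\sigma\cap D_i)=i.
\]
Then $w(e_i)\in N[1/\ell_i]$.
\end{prop}

The third splits $\gamma$ into three parts. Consider the pairs $(i,h)$ with $1\leq i\leq k$ and $h\in\{1,2,3\}$. Such a pair has \emph{class} $a$ if $i\in I_a$. It is \emph{large} if $h=1$ and \emph{small} otherwise. Identify these pairs with $1,\dots,3k$ by listing them in order of increasing class, with the large pairs first within each class. An index $q$ is a \emph{break} if $q$ or $q+1$ is small. In particular $3k$ is a break.

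\begin{lemma}\label{lemma:Splitting}
Let $\Gamma$ be hereditarily dense and let $\gamma\in\Gamma_{>0}^k$ be adapted. Let $c,d$ be positive integers. For each break $q$, let $\Lambda_q$ be a finite set of nonzero rational linear forms in $t_1,\dots,t_q$. Then there is $\theta\in\Gamma^{3k}_{>0}$ such that
\begin{enumerate}
\item $\theta_{(i,1)}+\theta_{(i,2)}+\theta_{(i,3)}=\gamma_i$ for all $i$;
\item $\theta_{(i,1)}\in d\Gamma$, $\theta_{(i,2)}\in2^c\Gamma$ and $\theta_{(i,3)}\in3^c\Gamma$ for all $i$;
\item $|f(\theta)|>\sum_{j>q}\theta_j$ for every break $q$ and every $f\in\Lambda_q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Fans}(1)]
Take $\gamma$ and $\Phi$ from Proposition \ref{prop:Reduction}. Let $s\colon\R^{3k}\to\R^k$ send $e_{(i,h)}$ to $e_i$. For $\sigma\in\Phi$ put $\sigma^\sharp:=D_{3k}\cap(\id\times s)^{-1}(\sigma)$. These cones are strongly convex and meet in common faces. So their faces form a fan $\Phi^\sharp$, which is regular if $\Phi$ is. The dual of $\sigma^\sharp$ is generated by the pullback of $\sigma^\vee$ and the forms $t_j$. Hence
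\begin{equation}\label{eqn:SameFiber}
C(\sigma^\sharp,\theta)=C(\sigma,\gamma)\quad\text{for all }\theta\in\Gamma_{>0}^{3k}\text{ with }s(\theta)=\gamma.
\end{equation}

The fan $\Phi^\sharp$ is integral. Indeed, if $(x,t)\in\sigma^\sharp$, then
\[
(x,s(t))=(x_0,0)+\sum_{i\,:\,s(t)_i>0}s(t)_i\,(x_i,e_i),
\]
where $(x_0,0)\in\sigma$ and each $(x_i,e_i)$ is a convex combination of lattice points of $\sigma$ lying over $e_i$. Then $(x,t)=(x_0,0)+\sum_{i,h}t_{(i,h)}(x_i,e_{(i,h)})$. So $\sigma^\sharp$ is generated by vectors of the required form.

Apply Proposition \ref{prop:Denominators} to $\Phi^\sharp$, with $\ell_{(i,1)}=\ell_{(i,2)}=2$ and $\ell_{(i,3)}=3$, to obtain $\Phi'$. Let $W$ be the finite set of linear maps $\R^{3k}\to N_\R$ whose graphs are spanned by cones of $\Phi'$. Choose $d$ so that $d\,w(e_j)\in N$ for all $w\in W$ and all $j$. Choose $c$ with $2^c>d$.

Suppose $\sigma\in\Phi'$ and $q$ is a break with $\dim(\sigma\cap D_q)<q$. Then some nonzero rational form $f$ in $t_1,\dots,t_q$ vanishes on $\sigma\cap D_q$. The sum $\sum_{j>q}t_j$ is positive on the generators of the remaining rays of $\sigma$. So after scaling $f$ we have
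\begin{equation}\label{eqn:Bad}
|f(t)|\leq\sum_{j>q}t_j\quad\text{on }\sigma,\text{ and hence on }\sigma_F.
\end{equation}
Put one such form in $\Lambda_q$ for each such pair $(\sigma,q)$, and take $\theta$ from Lemma \ref{lemma:Splitting}. By Lemma \ref{lemma:Specialize} and \eqref{eqn:SameFiber}, $\Phi'(\theta)$ is a completion of $\Sigma$, and it is regular if $\Sigma$ is. Cones with empty polyhedron play no role in completeness, so the same is true of
\[
\nbar\Sigma:=\Sigma\cup\{C\in\Phi'(\theta)\mid\Delta_C=0\}.
\]

It remains to show that every vertex $x$ of a polyhedron $P_F(C)$ with $C\in\Phi'(\theta)$ lies in $N_\Gamma$. Let $\sigma\in\Phi'$ be the cone for which $(x,\theta)$ is in the relative interior of $\sigma_F$. Since $x$ is a vertex, the span of $\sigma$ meets $N_\R\times\{0\}$ only in $0$. Thus $\dim(\sigma\cap D_q)\leq q$ for all $q$. Equality holds at every break, because \eqref{eqn:Bad} would contradict Lemma \ref{lemma:Splitting}(3). Taking $q=3k$, we see that $\sigma$ spans the graph of some $w\in W$. Therefore
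\[
x=\sum_{j=1}^{3k}\theta_j\,w(e_j).
\]
If $j$ is large, the $j$th summand is in $N_\Gamma$ because $\theta_j\in d\Gamma$. If $j=(i,h)$ is small, then $j-1$ and $j$ are both breaks. Proposition \ref{prop:Denominators} then gives $w(e_j)\in N[1/h]\cap\frac1dN\subset h^{-c}N$, while $\theta_j\in h^c\Gamma$. So every summand lies in $N_\Gamma$.
\end{proof}

We turn to the proofs of the three auxiliary results.

\begin{proof}[Proof of Proposition \ref{prop:Reduction}]
Let $C\in\Sigma$. Take $\delta$ and $\tau$ as in Lemma \ref{lemma:Structure}. Choose lifts $w_j\in N_\Gamma$ of the vertices of $C$, and finite sets $U_j\subset M$ generating their normal cones $\tau_j$. By \eqref{eqn:Vertices}, applied over $\Gamma/\Delta_C$, we have $C=\cone(S_C)$ for
\[
S_C:=\{(0,-\delta)\}\cup\bigcup_j\{(u,-\angbra{u,w_j})\mid u\in U_j\}.
\]
After replacing $\delta$ by a positive multiple we also have
\begin{equation}\label{eqn:Concave}
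\angbra{u,w_l-w_j}+\delta\geq0\quad\text{for all }j,l\text{ and all }u\in U_j.
\end{equation}
For each pair $C,C'$, choose $y\in M\times\Gamma$ satisfying \eqref{eqn:Separation}. Then
\begin{equation}\label{eqn:Memberships}
\begin{aligned}
y&\in\cone(S_C),&S_{C'}&\subset\cone(S_C\cup\{-y\}),\\
-y&\in\cone(S_{C'}),&S_C&\subset\cone(S_{C'}\cup\{y\}).
\end{aligned}
\end{equation}
If $\Sigma$ is regular, we also record \eqref{eqn:Regular} for each $C$, with $z\in M\times\Gamma$, in the form
\begin{equation}\label{eqn:MembershipsRegular}
\begin{gathered}
z\in\cone(Y-y),\qquad S_C\subset\cone((Y-y)\cup\{-z\}),\\
(Y-y)\cup\{-z\}\subset\cone(S_C).
\end{gathered}
\end{equation}
These are finitely many statements of the form $p\in\cone(S)$. For each of them, write a positive integer multiple of $p$ as a sum of elements of $S$ and an element $(0,g)$ with $g\in\Gamma_{\geq0}$.

Let $G\subset\Gamma$ be a nonzero finitely generated subgroup over which all these data are defined, including the $w_j$. It has finitely many convex subgroups. Let $E\subset G_{\geq0}$ be a finite set containing all the elements $\delta$ and $g$, the left sides of \eqref{eqn:Concave}, and generators of each convex subgroup of $G$. Let $\gamma_1,\dots,\gamma_k$ be the basis given by Lemma \ref{lemma:Perron}.

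A basis element that occurs in an element $e\in E$ lies between $0$ and $e$. So each convex subgroup of $G$ is spanned by the $\gamma_i$ that it contains. Applying this to $G\cap\ker(\st_a)$ shows that $\gamma$ is adapted.

Use the basis to identify $G$ with the integral linear forms on $\R^k$. The elements of $E$ become nonnegative on $\R_{\geq0}^k$, and each $w_j$ becomes a linear map $\R^k\to N_\R$ with $w_j(e_i)\in N$. Put $\sigma_C:=D_k\cap S_C^\vee$. This cone is strongly convex because $\tau$ spans $M_\Q$, and $C(\sigma_C,\gamma)=C$. Each recorded statement $p\in\cone(S)$ now implies that $p\geq0$ on $D_k\cap S^\vee$. Thus \eqref{eqn:Memberships} shows that $\sigma_C\cap\sigma_{C'}$ is the face cut out by $y$ on both cones. So the faces of the $\sigma_C$ form a fan $\Phi$ with $\Sigma\subset\Phi(\gamma)$. In the regular case, \eqref{eqn:MembershipsRegular} shows in the same way that $\Phi$ is regular.

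To check integrality, fix $C$ and let $B$ be the face of $\R^k_{\geq0}$ on which $\delta$ vanishes. For $t\in B$ and $u\in\tau_j$, our choice of $E$ and \eqref{eqn:Concave} give $\angbra{u,w_j(t)}=\min_l\angbra{u,w_l(t)}$. Hence $(x,t)\in\sigma_C$ if and only if $t\in B$ and $\angbra{u,x}\geq\min_l\angbra{u,w_l(t)}$ for all $u\in\tau$. The last condition says that $x\in\conv(\{w_l(t)\}_l)+\tau^\vee$. So $\sigma_C$ is generated by $\tau^\vee\times\{0\}$ and the lattice points $(w_l(e_i),e_i)$ with $e_i\in B$.
\end{proof}

Call a ray $\rho$ of a fan \emph{free} if, in every cone containing it, $\rho$ is not in the span of the other rays. If $\rho$ is free and generated by $r$, there is a unique function $\psi_r$ on the support of the fan that is linear on cones, equals $1$ at $r$, and vanishes on the other rays.

We will also use the usual criterion for regularity. A complete rational fan in $D_k$ is regular if and only if there is a function $\varphi$ on $D_k$, given on each maximal cone $\sigma$ by a rational linear form $\varphi_\sigma$, such that
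\begin{equation}\label{eqn:Strict}
\varphi_\sigma(a)>\varphi(a)\quad\text{whenever $a$ generates a ray of the fan not contained in }\sigma.
\end{equation}
In one direction $\varphi$ is the minimum of the forms in $Y$. In the other, $Y$ is a positive multiple of $\{\varphi_\sigma\}_\sigma$.

\begin{lemma}\label{lemma:MoveRay}
Let $\Phi$ be a complete rational fan in $D_k$, and let $r$ be a rational generator of a free ray. Let $r'$ be a rational point sufficiently close to $r$, with $t_j(r')=0$ whenever $t_j(r)=0$. Replacing the generator $r$ by $r'$ in every cone of $\Phi$ yields a complete rational fan in $D_k$. Free rays remain free, and the new fan is regular if $\Phi$ is.
\end{lemma}
\begin{proof}
Extend $\psi_r$ to $N_\R\times\R^k$ by $\psi_r(x,t):=\psi_r(x,t^+)$, where $t^+$ is the coordinatewise positive part. This function is Lipschitz. So for $r'$ near $r$, the map
\[
\mu(p):=p+\psi_r(p)(r'-r)
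\]
differs from the identity by a contraction, and is a bijection of $N_\R\times\R^k$. It is linear on each cone of $\Phi$, sends $r$ to $r'$, and fixes the other rays. Hence the cones $\mu(\sigma)$ form a rational fan in $D_k$, and freeness is preserved.

For completeness it suffices to show that $p\notin D_k$ implies $\mu(p)\notin D_k$. Say $t_j(p)<0$. If $t_j(r)=0$, then $t_j(\mu(p))=t_j(p)<0$. If $t_j(r)>0$, then $\psi_r$ vanishes on the face $t_j=0$ of $D_k$, so $\mu(p)=p$.

Finally, if $\varphi$ satisfies \eqref{eqn:Strict}, then the linear parts of $\varphi\circ\mu^{-1}$ depend continuously on $r'$. So the finitely many inequalities \eqref{eqn:Strict} persist for $r'$ near $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Denominators}]
Every rational fan is contained in a rational fan supported on the whole ambient vector space \cite{EwaldIshida,Rohrer}. Take such a fan for $\Phi$, and intersect its cones with the faces of $D_k$. This gives a complete fan in $D_k$ containing $\Phi$. If $\Phi$ is regular, use instead the fan of all faces of the cones $D_k\cap(Y-y)^\vee$. Call a ray \emph{new} if it is not in $\Phi$. No cone of $\Phi$ contains a new ray, so the operations below do not change $\Phi$.

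First we make the new rays free; compare the relatively simplicial completions of \cite{Rohrer}. Perform the star subdivision at each new ray $\rho$ in turn. It replaces the cones $\sigma\supset\rho$ by the cones $\rho+\sigma'$, where $\sigma'$ is a face of such a $\sigma$ not containing $\rho$. This creates no rays and makes $\rho$ free. Rays that were free stay free, since the rays of each new cone are among those of an old cone. Regularity is preserved by replacing $\varphi$ with $\varphi+\eta\psi_r$, where $r$ is a rational generator of $\rho$ and $\eta>0$ is small and rational.

Next, for $i=1,\dots,k$ in this order, we move the new rays that lie in $D_i$ but not in $D_{i-1}$. From step $i$ onward, the cones contained in $D_{i-1}$ do not change. Choose an integer $d_i>0$ such that $d_iw(\Z^{i-1})\subset N$ for every linear map $w\colon\R^{i-1}\to N_\R$ whose graph is spanned by one of those cones. The group $d_i\Z[1/\ell_i]$ is dense in $\R$. By Lemma \ref{lemma:MoveRay} we can therefore move the rays in question, one at a time, until each has a generator
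\begin{equation}\label{eqn:GoodRay}
(x,t_1,\dots,t_{i-1},1,0,\dots,0)\quad\text{with }x\in N[1/\ell_i]\text{ and }t_j\in d_i\Z[1/\ell_i].
\end{equation}
The rays of $\Phi$ that lie in $D_i$ but not in $D_{i-1}$ already have such generators, because $\Phi$ is integral. Let $\Phi'$ be the fan obtained after step $k$.

Let $\sigma$, $w$ and $i$ be as in the statement. The face $\sigma\cap D_{i-1}$ spans the graph of $w|_{\R^{i-1}}$, so $d_iw(e_j)\in N$ for $j<i$. The face $\sigma\cap D_i$ has a ray outside $D_{i-1}$, with a generator as in \eqref{eqn:GoodRay}. This generator lies on the graph of $w$, so
\[
w(e_i)=x-\sum_{j<i}t_j\,w(e_j)\in N[1/\ell_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:Splitting}]
The image of $\st_a\colon\Gamma_a\to\R$ is dense, since otherwise $\Gamma/\ker(\st_a)$ would have a least positive element. So for any integer $m\geq1$, each coset of $m\Gamma_a$ in $\Gamma_a$ has dense image. Choose integers $n_2,n_3$ with $2^cn_2+3^cn_3=1$. Let $\eta>0$ be a small real number. For each small index $j=(i,h)$ of class $a$, choose
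\[
\theta_j\in h^cn_h\gamma_i+h^cd\,\Gamma_a\quad\text{with}\quad\eta^j<\st_a(\theta_j)<2\eta^j.
\]
Define $\theta_{(i,1)}$ by (1). Then (2) holds. As $\eta\to0$ we have $\st_a(\theta_{(i,1)})\to\st_a(\gamma_i)>0$. So all $\theta_j$ are positive once $\eta$ is small.

Fix a break $q$ and $f=\sum_{j\leq q}f_jt_j\in\Lambda_q$. Let $p$ be the first index with $f_p\neq0$, and let $a$ be its class. All $\theta_j$ with $j\geq p$ lie in $\Gamma_a$, and $\st_a$ kills those of class greater than $a$. Since $q\geq p$ is a break, every index $j>q$ of class $a$ is small. Thus
\[
\st_a\Bigl(\sum_{j>q}\theta_j\Bigr)=O(\eta^{q+1}).
\]
If $p$ is large, then $\st_a(f(\theta))$ tends to a nontrivial rational combination of the $\st_a(\gamma_i)$ with $i\in I_a$. This limit is nonzero because $\gamma$ is adapted. If $p$ is small, then so are all later indices of class $a$, and $|\st_a(f(\theta))|\geq|f_p|\eta^p-O(\eta^{p+1})$. In both cases, for $\eta$ small, the strict inequality (3) holds after applying $\st_a$. It therefore holds in $\Q\Gamma$. There are only finitely many pairs $(q,f)$, so one $\eta$ works for all of them.
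\end{proof}

\section{Fans over ordered groups with a discrete quotient}\label{sec:discrete}

Suppose that $\Delta\subset\Gamma$ is a convex subgroup and that $\eps\in\Gamma$ maps to the least positive element of $\Gamma/\Delta$. Let $N=\Z^n$ with $n\geq3$. The closed cones over the polyhedra of $\Pi_n$ from Example \ref{example:Prism}, taken with $F=\R$, are the maximal cones $\sigma$ of a rational fan in $D_1$. Let $\Sigma_\eps$ be the $\Gamma$-fan formed by the cones $C(\sigma,\eps)$. Its polyhedra are the products $\eps T\times O$, so it is $\Gamma$-integral. The next proposition therefore implies part (2) of Theorem \ref{thm:Fans}.

\begin{prop}\label{prop:NoCompletion}
Every completion of $\Sigma_\eps$ contains a cone $C$ with $\Delta_C=0$ that has a vertex outside $N\otimes(\Gamma+\Q\Delta)$.
\end{prop}
\begin{proof}
Suppose a completion has no such cone. Embed $G:=\Gamma/\Delta$ in an ordered field $F$, and rescale the embedding so that $\eps$ maps to $1$. Denote reduction modulo $\Q\Delta$ by a bar. For each cone $C$ of the completion with $\Delta_C=0$, put
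\[
\nbar P(C):=\{x\in N_F\mid\angbra{u,x}+\bar\gamma\geq0\text{ for all }(u,\gamma)\in C\}.
\]
These are pointed polyhedra, and they include those of $\Pi_n$. By \eqref{eqn:Separation}, any two of them are disjoint or meet in a common face. They cover $\Q^n$: for $x\in\Q^n$, completeness puts $\eps x$ in the polyhedron of some $C$, and then $x\in\nbar P(C)$.

Let $w_j$ and $\tau_j$ be the vertices and normal cones of $C$. Then $\bar w_j\in\nbar P(C)$, and by \eqref{eqn:Vertices} each $u\in\tau_j$ attains its minimum on $\nbar P(C)$ at $\bar w_j$. Every vertex of $\nbar P(C)$ is the unique minimizer of some $u\in\bigcup_j\tau_j$. So it is one of the $\bar w_j$, and by assumption it lies in $G^n$. This contradicts Example \ref{example:Prism}.
\end{proof}

\begin{remark}
Friedenberg \cite[Theorem 4.4]{Friedenberg} gives a fan over a non-archimedean ordered field with no admissible completion. It consists of a segment and a point infinitesimally close to the midpoint. This does not conflict with Theorem \ref{thm:Fans}(1). As in the proof above, the polyhedra of a $\Gamma$-fan still meet in common faces after reduction modulo any convex subgroup. So that example is not a $\Gamma$-fan.
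\end{remark}

\section{Completions of $\T$-toric varieties}\label{sec:toric}

\subsection{Toric varieties and $\Gamma$-fans}

We return to the valued field $K$. Following \cite{GublerGuide}, a \emph{$\T$-toric variety} is an integral, separated, flat $K^\circ$-scheme of finite type, with $\T_K$ open in its generic fiber, and with a $\T$-action extending translation on $\T_K$. In rank one the material of this subsection is due to Gubler and Soto \cite{GublerGuide,GublerSoto}. Foster and Ranganathan \cite{FosterRanganathan} construct toric schemes from fans in finite rank, but leave aside the converse. We prove what we need in arbitrary rank.

A \emph{term} is an element $\lambda\chi^u\in K[M]$ with $\lambda\neq0$. Its \emph{value} is $(u,v(\lambda))$. For a $\Gamma$-cone $C$, let $K[M]^C$ be the $K^\circ$-span of the terms with value in $C$, and put $\calU_C:=\Spec K[M]^C$. For an ordered group $G$, put $G^+:=G+\Q\eps_0\subset\Q G$ if $G$ has a least positive element $\eps_0$, and $G^+:=G$ otherwise.

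\begin{lemma}\label{lemma:Affine}
Let $C$ be a $\Gamma$-cone.
\begin{enumerate}
\item If $C=\cone(S)$ with $S\subset M\times\Gamma$, then $K[M]^C$ is the integral closure in $K(M)$ of the $K^\circ$-algebra generated by the terms with value in $S$. Its fraction field is $K(M)$.
\item $\calU_C$ is of finite type over $K^\circ$ if and only if the vertices of $C$ lie in $N\otimes(\Gamma/\Delta_C)^+$.
\item $\calU_C$ is of finite type with reduced fibers if and only if $C$ is $\Gamma$-integral. In that case $K[M]^C\otimes_{K^\circ}L^\circ=L[M]^C$ for every finite extension $L/K$ of valued fields.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Call the algebra $A$. Its integral closure lies in $K[M]$ and is $M$-graded \cite[Theorem 2.3.2]{HunekeSwanson}. If a term $b$ is integral over $A$, it satisfies a homogeneous equation $b^m+\sum_{i\geq1}(\lambda_ib^i)b^{m-i}=0$ with $\lambda_i\in K$ and $\lambda_ib^i\in A$. Since $1+\sum\lambda_i=0$, some $v(\lambda_i)\leq0$, and then $b^i\in A$. So a term is integral over $A$ exactly when some positive power of it lies in $A$, that is, when its value is in $C$. The fraction field is $K(M)$ because the projection of $C$ to $M_\Q$ is full-dimensional.

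For (2) and (3), take $\pi\in K^\circ$ whose valuation is the element $\delta$ of Lemma \ref{lemma:Structure}. Then $K[M]^C$ is an algebra over the valuation ring $K^\circ[1/\pi]$, whose value group is $\Gamma/\Delta_C$. So we may assume $\Delta_C=0$, and use the notation of Lemma \ref{lemma:Structure}(2).

(2) Suppose $K[M]^C$ is finitely generated. Then it is generated by finitely many terms. By Dickson's lemma, each graded piece is a finite module over the degree zero piece $K^\circ$. So for $u\in\tau_j\cap M$ there is a least $g(u)\in\Gamma$ with $\beta:=g(u)+\angbra{u,w_j}\geq0$. If $\beta>0$, then every positive element of $\Gamma$ exceeds $\beta$. In that case choose $m\geq1$ with $m\beta\in\Gamma$. The set $\Gamma\cap(0,m\beta]$ is finite, so $\Gamma$ has a least positive element $\eps_0$ and $m\beta\in\Z\eps_0$. Thus $\angbra{u,w_j}\in\Gamma^+$ in all cases. As $\tau_j\cap M$ generates $M$, we get $w_j\in N\otimes\Gamma^+$.

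Conversely, write $w_j=w_j'+\eps_0x_j$ with $w_j'\in N_\Gamma$ and $x_j\in N_\Q$. Here we take $\eps_0=0$ if $\Gamma$ has no least positive element. For $u\in\tau_j\cap M$, the least element $g(u)$ exists and equals $\lceil-\angbra{u,x_j}\rceil\eps_0-\angbra{u,w_j'}$. So $C\cap(M\times\Gamma)$ is generated by $\{0\}\times\Gamma_{\geq0}$ and the images of the monoids
\[
\{(u,m)\in(\tau_j\cap M)\times\Z\mid m+\angbra{u,x_j}\geq0\}
\]
under $(u,m)\mapsto(u,m\eps_0-\angbra{u,w_j'})$. These monoids are finitely generated by Gordan's lemma.

(3) By (2) we may assume that $\calU_C$ is of finite type. For $u\in\tau\cap M$, the piece of degree $u$ is then free on a term $b_u$ of value $(u,g(u))$. An $M$-graded ring is reduced if and only if it has no nonzero homogeneous nilpotents. So the closed fiber is reduced if and only if $g(mu)=mg(u)$ for all $u$ and all $m\geq1$. For $u\in\tau_j\cap M$ and sufficiently divisible $m$ we have $g(mu)=-m\angbra{u,w_j}$. Hence this condition means that all $w_j\in N_\Gamma$. When it holds, $b_u^m$ generates the piece of degree $mu$, so every fiber is reduced. Moreover $g(u)=-\angbra{u,w_j}$, so $b_u$ also generates the piece of degree $u$ of $L[M]^C$.
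\end{proof}

Let $\Sigma$ be a $\Gamma$-fan and let $C,C'\in\Sigma$. By \eqref{eqn:Separation} there is a term $b\in K[M]^C$, with $b^{-1}\in K[M]^{C'}$, such that
\[
K[M]^{C+C'}=K[M]^C[b^{-1}]=K[M]^{C'}[b].
\]
So the $\calU_C$ glue along the $\calU_{C+C'}$ to a separated normal scheme $\calY(\Sigma)$. It is a $\T$-toric variety exactly when all $\calU_C$ are of finite type.

The converse is a form of Sumihiro's theorem \cite{Sumihiro} on invariant affine covers. We use Kronecker's lemma in its proof: if $\calO$ is an integrally closed domain and the product of two Laurent polynomials over its fraction field has coefficients in $\calO$, then $\calO$ contains each product of a coefficient of one with a coefficient of the other. This follows from Gauss's lemma applied to the valuation rings containing $\calO$.

\begin{prop}\label{prop:Charts}
Let $\calX$ be a normal $\T$-toric variety.
\begin{enumerate}
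\item $\calX$ is covered by finitely many $\T$-stable open subschemes of the form $\calU_C$. If $\calX$ is quasi-projective, the cones can be chosen to satisfy \eqref{eqn:Regular} for a single set $Y$.
\item The cones of any finite cover of $\calX$ by such open subschemes form a $\Gamma$-fan $\Sigma$, and $\calX=\calY(\Sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x\in\calX$ and $\calO:=\calO_{\calX,x}$. Let $\zeta$ be the generic point of the fiber over $x$ of the projection $\T\times\calX\to\calX$. Its local ring $\calO'$ is obtained from $\calO[M]$ by inverting the Laurent polynomials that have a unit coefficient. Let $\alpha\colon\T\times\calX\to\calX$ be the action, and put $\xi:=\alpha(\zeta)$. Then $\xi$ specializes to $x$, so $\calO\subset\calO_{\calX,\xi}$. Also, every $\T$-stable open set containing $\xi$ contains $x$. Writing $z^u$ for the characters of the factor $\T$, the local homomorphism $\alpha^*\colon\calO_{\calX,\xi}\to\calO'$ is induced by $\chi^u\mapsto\chi^uz^u$.

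Choose nonzero $f_0,\dots,f_m\in K[M]$ without a common factor such that $\calO_{\calX,\xi}$ is a localization of $K^\circ[f_1/f_0,\dots,f_m/f_0]$. If $\calX$ is quasi-projective, we take the homogeneous coordinates of a fixed immersion into projective space, so that only their order depends on $x$. Write $\alpha^*(f_i/f_0)=P_i/P_0$, where $P_i\in\calO[M]$ and $P_0$ has a unit coefficient. The $\alpha^*f_i$ arise from the $f_i$ by extending scalars to $K(M)$ and rescaling the variables. So they have no common factor in $K(M)[M]$, and $P_i=H\alpha^*f_i$ for some $H\in K(M)[M]$.

The coefficients of $\alpha^*f_i$ are the terms of $f_i$. By Kronecker's lemma, the product of any coefficient of $H$ with any term of any $f_i$ lies in $\calO$. Since $\calO$ is local and $P_0$ has a unit coefficient, one of these products, involving a term $b$ of $f_0$, is a unit. Hence $\calO$ contains the graded algebra
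\[
A:=K^\circ[\,b'/b\mid b'\text{ is a term of some }f_i\,].
\]
The polynomial $\alpha^*(f_0/b)\in\calO[M]$ has a coefficient equal to $1$, so $f_0/b$ is a unit of $\calO_{\calX,\xi}$. Therefore $\calO_{\calX,\xi}$ is a localization of $A$.

Let $Z\subset\calX\times\Spec A$ be the closure of the graph of the resulting birational map. It is integral, separated and $\T$-stable. Let $Z^\circ$ be the set of points at which both projections induce isomorphisms of local rings. It contains a point over $\xi$. The projections are birational and of finite type, so $Z^\circ$ is open and they are local isomorphisms on it. They are injective on $Z^\circ$, since distinct points of $Z$ have distinct local rings in $K(M)$. A local inclusion of local domains with the same fraction field is an isomorphism if and only if it is flat. The flat locus of an equivariant morphism is $\T$-stable, so $Z^\circ$ is $\T$-stable.

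Thus $Z^\circ$ is a $\T$-stable open subscheme of both $\calX$ and $\Spec A$, and it contains $x$. The radical ideal of its complement in $\Spec A$ is graded. So it contains a term $c$ that does not vanish at $x$, and $\Spec A[c^{-1}]$ is an open neighborhood of $x$ in $\calX$. By normality and Lemma \ref{lemma:Affine}(1), this neighborhood is $\calU_C$ for a cone $C$ of the form \eqref{eqn:Regular}. Here $Y$ is the set of values of the terms of the $f_i$, and $y$ and $z$ are the values of $b$ and $c$. Quasi-compactness gives a finite cover.

(2) By separatedness, $\calU_C\cap\calU_{C'}$ is affine, and its ring $B$ is generated by $K[M]^C$ and $K[M]^{C'}$. By normality, $B=K[M]^{C+C'}$. The complement of this intersection in $\calU_C$ is defined by a graded ideal $I$ with $IB=B$. The degree zero part of $B$ is a valuation ring, hence local. So some term in $I$ is a unit of $B$, and the intersection is the principal open set of that term. Thus $C+C'=C+\Q z$ for some $z\in C$. Likewise $C+C'=C'+\Q z'$ for some $z'\in C'$. Write $-z-z'=p+p'$ with $p\in C$ and $p'\in C'$. Then $y:=z+p=-(z'+p')$ satisfies \eqref{eqn:Separation}.
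\end{proof}

\begin{lemma}\label{lemma:Proper}
Suppose $\calY(\Sigma)$ is of finite type. It is proper over $K^\circ$ if and only if $\Sigma$ is complete. It is projective if $\Sigma$ is complete and regular.
\end{lemma}
\begin{proof}
A point $x\in N_F$ defines a valuation of $K(M)$ by $\sum\lambda_u\chi^u\mapsto\min_u(v(\lambda_u)+\angbra{u,x})$. If $\calY(\Sigma)$ is proper, this valuation has a center in some $\calU_C$, and then $x\in P_F(C)$.

Conversely, let $\Sigma$ be complete. By the valuative criterion \cite[Tag 0894]{Stacks}, it suffices to show that each valuation ring $V\supset K^\circ$ of $K(M)$ contains some $K[M]^C$. Composing with a valuation of the residue field of $V$, we may shrink $V$ so that $V\cap K=K^\circ$. Embed the value group of $V$ in an ordered field $F$. The values of the characters define a point $x\in N_F$. If $x\in P_F(C)$, then $K[M]^C\subset V$.

Suppose also that $\Sigma$ is regular. Choose one term of each value in $Y$. By \eqref{eqn:Regular}, these terms define a morphism $\calY(\Sigma)\to\pp^{|Y|-1}_{K^\circ}$. By Lemma \ref{lemma:Affine}(1), each $\calU_C$ is finite over an open subscheme of the target. So the morphism is quasi-finite and proper, hence finite, and $\calY(\Sigma)$ is projective.
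\end{proof}

\subsection{Existence of normal completions}

Recall that a $K^\circ$-scheme is \emph{strictly semistable} if it is covered by open subschemes that are \'etale over schemes of the form $\Spec K^\circ[x_0,\dots,x_n]/(x_0\cdots x_m-\pi)$, with $0\neq\pi\in K^\circ$.

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:RankOne}]
Primes $\frakp\subset K^\circ$ correspond to convex subgroups $\Delta\subset\Gamma$, and $K_\frakp^\circ$ has value group $\Gamma/\Delta$. So condition (1) of Theorem \ref{thm:Main} says that $(\Gamma/\Delta)^+=\Gamma/\Delta$ for all $\Delta\neq0$.

Assume (1). The group $\Gamma^+$ has no least positive element. Its quotients by nonzero convex subgroups are the groups $\Gamma/\Delta$ with $\Delta\neq0$, because such a $\Delta$ contains the least positive element of $\Gamma$ if there is one. So $\Gamma^+$ is hereditarily dense. Moreover, Lemma \ref{lemma:Affine}(2) now says that $\calU_C$ is of finite type if and only if $C$ is $\Gamma^+$-integral.

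Let $\calX$ be a normal $\T$-toric variety. By Proposition \ref{prop:Charts}, $\calX=\calY(\Sigma)$ for a $\Gamma^+$-integral fan $\Sigma$, which is regular if $\calX$ is quasi-projective. Theorem \ref{thm:Fans}(1), applied to $\Gamma^+$, gives a $\Gamma^+$-integral completion $\nbar\Sigma$, regular if $\Sigma$ is. Then $\calY(\nbar\Sigma)$ is a normal $\T$-toric variety containing $\calX$ as a $\T$-stable open subscheme. By Lemma \ref{lemma:Proper} it is proper, and it is projective in the quasi-projective case. This proves (2) and the last assertion of Theorem \ref{thm:Main}. Since (1) is vacuous in rank one, it also proves Theorem \ref{thm:RankOne}.

Clearly (2) implies (3). Suppose (1) fails. Choose $\Delta\neq0$ and $\eps$ as in Section \ref{sec:discrete}, and put $\calX:=\calY(\Sigma_\eps)$. Each triangle of Example \ref{example:Prism} is equivalent to $\conv(0,e_1,e_2)$ under an affine automorphism of $\Z^3$. So, with $v(\pi)=\eps$, each chart of $\calX$ is isomorphic to
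\[
\Spec K^\circ[x_0,x_1,x_2,x_3^{\pm1},x_4,\dots,x_n]/(x_0x_1x_2-\pi).
\]
Thus $\calX$ is a normal, strictly semistable toric variety. Suppose it had a normal equivariant completion. Cover the completion as in Proposition \ref{prop:Charts}(1), and add the charts of $\calX$ to the cover. By Proposition \ref{prop:Charts}(2) and Lemma \ref{lemma:Proper}, we obtain a completion of $\Sigma_\eps$. By Lemma \ref{lemma:Affine}(2), its cones with $\Delta_C=0$ have vertices in $N\otimes\Gamma^+$. Since $\Delta\neq0$, we have $\Gamma^+\subset\Gamma+\Q\Delta$. This contradicts Proposition \ref{prop:NoCompletion}, so (3) fails.
\end{proof}

\subsection{Completions after a finite extension}

The following is \cite[Proposition 5.3]{Friedenberg} in rank one. The same construction works in any rank.

\begin{lemma}\label{lemma:Extension}
Let $\Gamma\subset\Gamma'\subset\Q\Gamma$ with $(\Gamma':\Gamma)$ finite. There is a separable extension $L/K$ of degree $(\Gamma':\Gamma)$ to which $v$ extends uniquely, with value group $\Gamma'$ and the same residue field.
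\end{lemma}
\begin{proof}
By induction we may assume that $\Gamma'=\Gamma+\Z\beta$, where $\beta>0$ has order $m\geq2$ modulo $\Gamma$. Choose $a\in K$ with $v(a)=m\beta$, and let $L=K(c)$ with $c^m-ac-a=0$. Every extension of $v$ to $L$ has $v(c)=\beta$, since otherwise one of the three summands would have smaller value than the other two. Hence each extension has ramification index at least $m$. The fundamental inequality $\sum e_if_i\leq[L:K]\leq m$ now gives all the assertions except separability. That holds because the polynomial is irreducible and has nonzero derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BaseChange}]
Write $\calX=\calY(\Sigma)$, with $\Sigma$ regular if $\calX$ is quasi-projective. If $\calX$ has reduced fibers and $\ell$ is the prescribed prime, put $G:=\Gamma[1/\ell]$. Otherwise put $G:=\Q\Gamma$. In both cases $G$ is hereditarily dense. Also $\Sigma$ is $G$-integral, in the first case by Lemma \ref{lemma:Affine}(3). Theorem \ref{thm:Fans}(1) gives a $G$-integral completion $\nbar\Sigma$, regular if $\Sigma$ is.

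Since $\nbar\Sigma$ has finitely many vertices, it is $\Gamma'$-integral for some $\Gamma'\subset G$ containing $\Gamma$ with finite index. In the first case this index is a power of $\ell$. Take $L$ from Lemma \ref{lemma:Extension}. By Lemmas \ref{lemma:Affine} and \ref{lemma:Proper}, $\nbar\Sigma$ defines a proper normal toric variety over $L^\circ$ with reduced fibers, which is projective if $\nbar\Sigma$ is regular. Its open subscheme defined by $\Sigma$ is the normalization of $\calX_{L^\circ}$, by Lemma \ref{lemma:Affine}(1). If $\calX$ has reduced fibers, this subscheme is $\calX_{L^\circ}$ itself, by Lemma \ref{lemma:Affine}(3).
\end{proof}

\end{document}
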